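\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Regularity for a multispecies Keller--Segel system]{Regularity and uniqueness of weak solutions to a multispecies Keller--Segel system with volume filling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The multiphase cross-diffusion Keller--Segel system of Geltner, J\"ungel, and Zhang is studied in a bounded domain with no-flux boundary conditions. If all porous-medium exponents equal one and all diffusivities are positive, every weak solution is shown to be smooth for positive times, with bounds that are independent of the initial data and uniform for large times. The dimension, the numbers of phases and signals, and the sizes of the coefficients are arbitrary, and the initial data may be discontinuous and may vanish. The weak solution is unique if the initial data have small mean oscillation on small scales, in particular if they are continuous. For all other exponents and diffusivities, the smoothing property is shown to fail. For an arbitrary common exponent and a nondiffusing water phase, weak solutions are proved to be smooth wherever the volume fractions stay away from zero. The proofs rest on a blow-up argument and on Liouville properties of ancient weak solutions.
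\end{abstract}

\maketitle

\section{Introduction}

Cells that assemble into a vascular network follow chemical signals and, at the same time, compete for the available space. Geltner, J\"ungel, and Zhang \cite{GJZ26} derived a multiphase model for this process and proved that it has a global weak solution. Since the cell variables are volume fractions, they cannot become unbounded. This does not exclude singularities, as bounded solutions to strongly coupled parabolic systems may lose continuity in finite time \cite{StJo95}. Accordingly, uniqueness was obtained in \cite{GJZ26} only under the assumption that a strong solution exists. In this paper, we show that the weak solutions to the nondegenerate model are global classical solutions, and we prove their uniqueness for a large class of data. We also give a regularity criterion for the degenerate model.

\subsection{Model equations}

The unknowns are the volume fractions $u=(u_0,\ldots,u_n)$ and the signal concentrations $c=(c_1,\ldots,c_g)$. They solve
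\begin{align}
  \pa_t u_i &= \diver\bigg(J_i-u_i\sum_{k=0}^n J_k\bigg),
  \quad J_i = \alpha_i u_i^{m_i-1}\na u_i + u_i\sum_{j=1}^g\chi_{ij}\na c_j, \label{1.u} \\
  \pa_t c_j &= D_j\Delta c_j - \lambda_j c_j + \sum_{k=0}^n b_{jk}u_k
  \quad\mbox{in }\Omega,\ t>0, \label{1.c}
\end{align}
for $i=0,\ldots,n$ and $j=1,\ldots,g$, subject to
\begin{align}\label{1.bc}
  (u,c)(0)=(u^0,c^0)\ \mbox{in }\Omega, \qquad
  \bigg(J_i-u_i\sum_{k=0}^n J_k\bigg)\cdot\nu = \na c_j\cdot\nu = 0
  \ \mbox{on }\pa\Omega.
\end{align}
We write $q=(u,c)$. The vector $u$ lies in the simplex $S$, whose tangent space is $Z$:
\begin{align*}
  S=\bigg\{u\in[0,1]^{n+1}:\sum_{i=0}^n u_i=1\bigg\},\quad
  Z=\bigg\{\xi\in\R^{n+1}:\sum_{i=0}^n\xi_i=0\bigg\}.
\end{align*}
The set of points of $S$ with positive components is denoted by $S^\circ$. With $a_i=a_i(u_i)=\alpha_iu_i^{m_i-1}$, equation \eqref{1.u} becomes $\pa_tu=\diver(A(u)\na u+\Gamma(u)\na c)$, where $A(u):Z\to Z$ and $\Gamma(u):\R^g\to Z$ are defined by
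\begin{align*}
  (A(u)\xi)_i = a_i\xi_i-u_i\sum_{k=0}^n a_k\xi_k, \quad
  \Gamma_{ij}(u)=u_i\bigg(\chi_{ij}-\sum_{k=0}^nu_k\chi_{kj}\bigg).
\end{align*}
We call the model \emph{nondegenerate} if
\begin{align}\label{1.nd}
  m_i=1\quad\mbox{and}\quad\alpha_i>0\quad\mbox{for all }i=0,\ldots,n.
\end{align}
Unless the $\alpha_i$ coincide, the cross-diffusion terms are still present in this case.

\subsection{Entropy structure and ancient solutions}

Because $u$ is bounded, so is $\na c$ for positive times. The chemotactic flux therefore disappears when we zoom in on a point, and a singularity produces an \emph{ancient} weak solution to
\begin{align}\label{1.anc}
  \pa_tu=\diver(A(u)\na u)\quad\mbox{in }\R^d\times(-\infty,0)
\end{align}
that oscillates on every scale. Our task is to exclude such solutions. They have no a priori continuity, and their values may reach the boundary of $S$, where eigenvalues of $A(u)$ can collide.

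Under condition \eqref{1.nd}, system \eqref{1.anc} reads as
\begin{align*}
  \pa_tu_i=\diver(\alpha_i\na u_i-u_i\na p),\quad p=p(u)=\sum_{k=0}^n\alpha_ku_k.
\end{align*}
We remove the phases one at a time. An affine change of variables, which preserves the form of the system, reduces the problem to the case in which the slowest phase has infimum zero. A one-sided De Giorgi estimate then shows that this phase vanishes identically when we zoom out. The limit solves a system of the same type with one phase less. Only the smallest eigenvalue of $A(u)$ enters the argument, and only at states where it is simple, so collisions of eigenvalues cause no difficulty.

For a common exponent $m>1$, this change of variables is not available. We use instead the homogeneity of the functions $a_i$ to construct a Riemann invariant, i.e.\ a function whose gradient is a left eigenvector of $A(u)$. An exponential of this invariant turns out to be an entropy.

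\subsection{State of the art}

The existence of a weak solution to \eqref{1.u}--\eqref{1.bc} is \cite[Theorem 1]{GJZ26}. The same paper proves weak--strong uniqueness, exponential decay under a smallness condition, and a vanishing diffusion limit. Geltner, Heitzinger, and J\"ungel \cite{GHJ26} weakened the requirements on the strong solution for a class of systems that includes a multiphase chemotaxis model. Neither work constructs global strong solutions. For cross-diffusion systems with an entropy, partial regularity was shown by Braukhoff, Raithel, and Zamponi \cite{BRZ22}, extending the theory of Giaquinta and Struwe \cite{GiSt82}. The idea of replacing the Boltzmann entropy by an entropy with bounded Hessian comes from \cite{BRZ22}.

The closest results are due to Bothe. In \cite{Bot26a}, he proved global strong solvability of Maxwell--Stefan systems with additive friction, and in \cite{Bot26c} he treated a class of Darken systems that contains \eqref{1.u} with $\chi=0$, condition \eqref{1.nd}, and distinct $\alpha_i$. The initial data in these works are strictly positive, satisfy the Neumann condition, and belong to $B^{2-2/r}_{r,r}(\Omega)$ with $r>d+2$. For three species, nonnegative regular data are allowed in \cite{Bot26b}. Bothe uses the zeros of $s\mapsto\sum_ku_k/(\alpha_k-s)$ as coordinates, confines the solution to a compact subset of $S^\circ$ by a maximum principle, and applies De Giorgi's method with entropy-stabilized truncations. Our Lemma \ref{lem.trunc} is his truncation, carried out for the smallest zero up to the boundary of $S$. The maximum principle for the zeros is not available in the presence of chemotaxis, and our induction on the number of phases replaces it. To our knowledge, Theorem \ref{thm.reg} below is new even for $\chi=0$, since it covers all weak solutions with measurable data.

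Deducing regularity from a Liouville property is a classical strategy \cite{GiNe79}. For a ternary Darcy--Maxwell--Stefan system, Bothe \cite{Bot26d} rescales at gradient maxima and uses the curvature of characteristic curves to exclude ancient solutions with bounded gradient. Entropies whose gradient is a left eigenvector of the diffusion matrix appear in the regularity theory of Wiegner \cite{Wie92}; see also \cite{LeNg06}. Our contribution for $m>1$ is the construction of such a function for any number of phases.

\subsection{Main results}

The following hypotheses are in force throughout:
\begin{itemize}
\item[(H1)] Domain: $\Omega\subset\R^d$ ($d\ge1$) is a bounded domain with smooth boundary, and $\Omega_T=\Omega\times(0,T)$.
\item[(H2)] Initial data: $q^0=(u^0,c^0):\Omega\to S\times[0,1]^g$ is measurable.
\item[(H3)] Parameters: $m_i\ge1$, $\alpha_0\ge0$, $\alpha_1,\ldots,\alpha_n>0$, $D_j,\lambda_j>0$, $b_{jk}\ge0$, $\chi_{ij}\in\R$.
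\end{itemize}
A \emph{weak solution} is a pair $q=(u,c)$ such that $u\in S$ a.e.,
\begin{align*}
  \alpha_iu_i^{m_i},\ c_j\in L^2(0,T;H^1(\Omega)),\quad
  \pa_tu_i,\ \pa_tc_j\in L^2(0,T;H^1(\Omega)')\quad\mbox{for all }T>0,
\end{align*}
and \eqref{1.u}--\eqref{1.bc} hold in the weak sense. No entropy inequality is required. By \cite[Theorem 1]{GJZ26}, such a solution exists on every finite time interval if, in addition, $c^0\in H^1(\Omega;\R^g)$.

\begin{theorem}[Regularity of all weak solutions]\label{thm.reg}
Let \eqref{1.nd} hold. Then \eqref{1.u}--\eqref{1.bc} has a global weak solution. Every weak solution belongs to $C^\infty(\overline\Omega\times(0,\infty))$ and satisfies
\begin{align}\label{1.est}
  \|\pa_t^\ell\na^kq(t)\|_{L^\infty(\Omega)}\le C_{k\ell}\min\{t,1\}^{-\ell-k/2}
  \quad\mbox{for }t>0,\ k,\ell\ge0,
\end{align}
where $C_{k\ell}$ depends only on $k$, $\ell$, $\Omega$, and the parameters. Moreover, $u_i>0$ in $\overline\Omega\times(0,\infty)$ unless $u_i^0=0$ a.e.
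\end{theorem}

By interpolation with \eqref{1.est}, the exponential $L^2(\Omega)$ decay of \cite[Theorem 3]{GJZ26} improves, in the nondegenerate case, to exponential decay in every $C^k(\overline\Omega)$.

Our second result concerns uniqueness among all weak solutions. We measure the oscillation of the data on small scales by
\begin{align*}
  \osc(q^0)=\limsup_{r\to0}\,\sup_{x\in\Omega}\,\inf_{\bar q\in\R^{n+1+g}}
  \frac{1}{r^d}\int_{\Omega\cap B_r(x)}|q^0-\bar q|^2dy.
\end{align*}

\begin{theorem}[Uniqueness of weak solutions]\label{thm.uni}
Let \eqref{1.nd} hold. There exists $\eps_0>0$, depending only on $\Omega$ and the parameters, such that the weak solution is unique whenever $\osc(q^0)\le\eps_0$. Furthermore, the data with a unique weak solution form a dense $G_\delta$ subset, in the $L^2(\Omega)$ metric, of all data satisfying {\rm (H2)}.
\end{theorem}

The condition on $q^0$ does not restrict its amplitude. It holds for all continuous data, for all data of vanishing mean oscillation (in particular $q^0\in W^{1,d}(\Omega)$), and for data with small jumps. The bound $|\na q|\le Ct^{-1/2}$ in \eqref{1.est} just fails to be square integrable, so Gronwall's lemma cannot be applied at $t=0$. We use Hardy's inequality in time instead.

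Next, we show that \eqref{1.nd} is exactly the range of exponents and diffusivities for which Theorem \ref{thm.reg} is true.

\begin{theorem}[Optimality of the range]\label{thm.opt}
Suppose that \eqref{1.nd} fails, and let $\chi=0$. Then there exist smooth initial data for which no weak solution belongs to $C^\infty(\Omega\times(0,\infty))$.
\end{theorem}

The example contains a region in which one phase is absent. For a common exponent and a nondiffusing water phase ($\alpha_0=0$), our last result shows that singularities can only occur where some phase is not bounded away from zero. Set
\begin{align*}
  \mathcal O=\{u\in S^\circ: a_0(u_0)<a_i(u_i)\mbox{ for }i=1,\ldots,n\},
\end{align*}
and note that $\mathcal O=S^\circ$ if $\alpha_0=0$.

\begin{theorem}[Regularity in the porous-medium case]\label{thm.pm}
Let $m_0=\cdots=m_n=m\ge1$, let $q$ be a weak solution, and let $W$ be a relatively open subset of $\overline\Omega\times(0,T]$. If $u$ takes its values a.e.\ in $W$ in a compact subset of $\mathcal O$, then $q\in C^\infty(W)$.
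\end{theorem}

Some questions are not answered here. We do not prove uniqueness for every datum with large jumps. Theorem \ref{thm.pm} is a conditional statement: we do not know whether an initially positive phase can vanish in finite time in the degenerate model, and we have no regularity result for unequal exponents.

Section \ref{sec.ent} collects the algebraic properties of $A(u)$. Theorems \ref{thm.reg}--\ref{thm.pm} are then proved, in this order, in Sections \ref{sec.reg}--\ref{sec.pm}.

\section{Entropy structure}\label{sec.ent}

For a function $\eta$ on a subset of $S$, we denote by $\eta'\xi$ and $\eta''(\xi,\zeta)$ its derivatives in the directions $\xi,\zeta\in Z$. We abbreviate $\eta''(\na u,A\na u)=\sum_{l=1}^d\eta''(u)(\pa_lu,A(u)\pa_lu)$. The positive constants $\kappa$ and $C$ may change from line to line. We work on compact convex sets $K\subset S$ with the following property:
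\begin{itemize}
\item[(E)] $A$ is smooth on $K$, and there exists a smooth function $H\ge0$ on $K$ such that
\begin{align*}
  H''(u)(\xi,\xi)\ge\kappa|\xi|^2,\quad H''(u)(\xi,A(u)\xi)\ge\kappa|\xi|^2
  \quad\mbox{for }u\in K,\ \xi\in Z.
\end{align*}
\end{itemize}

\begin{lemma}[Smooth entropy]\label{lem.H}
Every compact convex set $K\subset S^\circ$ satisfies {\rm (E)}. If \eqref{1.nd} holds, then $K=S$ satisfies {\rm (E)}.
\end{lemma}

\begin{proof}
The sign of $H$ can be adjusted by adding a constant. For $K\subset S^\circ$, take $H=\sum_iu_i\log u_i$. Then $H''(\xi,A\xi)=\sum_ia_i\xi_i^2/u_i$, which controls $\xi_1,\ldots,\xi_n$ and hence $\xi_0$.

Under condition \eqref{1.nd}, take $H=\sum_i(u_i+\delta)\log(u_i+\delta)$ with $0<\delta\le1$, and set $\Sigma=H''(\xi,\xi)=\sum_i\xi_i^2/(u_i+\delta)\ge|\xi|^2/2$. By $\sum_i\xi_i=0$ and the Cauchy--Schwarz inequality,
\begin{align*}
  H''(\xi,A\xi)=\sum_{i=0}^n\frac{\alpha_i\xi_i^2}{u_i+\delta}
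  +(\alpha\cdot\xi)\sum_{i=0}^n\frac{\delta\xi_i}{u_i+\delta}
  \ge\Big(\min_i\alpha_i-|\alpha|\sqrt{2(n+1)\delta}\Big)\Sigma.
\end{align*}
It remains to choose $\delta$ small.
\end{proof}

In the next two lemmas, we assume that $m_i=1$ for all $i$ and $\alpha_0<\alpha_1\le\cdots\le\alpha_n$. For $s<\alpha_1$, we introduce the affine function
\begin{align*}
  f_s(u)=1-\sum_{k=1}^n\frac{\alpha_k-\alpha_0}{\alpha_k-s}u_k
  =u_0-(s-\alpha_0)\sum_{k=1}^n\frac{u_k}{\alpha_k-s},\quad u\in S.
\end{align*}
It is nonincreasing in $s$, and $f_{\alpha_0}(u)=u_0$. Its derivative with respect to $u$ is denoted by $f_s'$.

\begin{lemma}[Change of the slowest phase]\label{lem.T}
It holds that
\begin{align}\label{2.f}
  f_s'A(u)\xi=sf_s'\xi-f_s(u)\,p'\xi\quad\mbox{for }u\in S,\ \xi\in Z.
\end{align}
Let $u$ be a solution to \eqref{1.anc} with values in $S$, and let $f_s(u)\ge0$ for some $s\in[\alpha_0,\alpha_1)$. Then
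\begin{align*}
  T_su=\bigg(f_s(u),\frac{\alpha_1-\alpha_0}{\alpha_1-s}u_1,\ldots,
  \frac{\alpha_n-\alpha_0}{\alpha_n-s}u_n\bigg)
\end{align*}
takes its values in $S$ and solves \eqref{1.anc} with the diffusivities $(s,\alpha_1,\ldots,\alpha_n)$. Its pressure is $p(u)+s-\alpha_0$.
\end{lemma}

\begin{proof}
We have $p'\xi=\sum_{k=1}^n(\alpha_k-\alpha_0)\xi_k$. Writing $\alpha_k=(\alpha_k-s)+s$, we find that
\begin{align*}
  f_s'A\xi=-\sum_{k=1}^n\frac{\alpha_k-\alpha_0}{\alpha_k-s}(\alpha_k\xi_k-u_kp'\xi)
  =-p'\xi+sf_s'\xi+(1-f_s(u))p'\xi,
\end{align*}
which is \eqref{2.f}. Thus $\pa_tf_s(u)=\diver(s\na f_s(u)-f_s(u)\na p)$. The other components of $\widetilde u=T_su$ are constant multiples of $u_1,\ldots,u_n$ and solve the same equations as these. The components of $\widetilde u$ are nonnegative with sum one, and the new pressure is $s+\sum_{k=1}^n(\alpha_k-s)\widetilde u_k=p(u)+s-\alpha_0$.
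\end{proof}

Let $s_1=(\alpha_0+\alpha_1)/2$ and $S_1=\{u\in S:f_{s_1}(u)\le0\}$. The set $S_1$ contains the face $\{u_0=0\}$, and $\sum_{k=1}^nu_k\ge1/2$ on $S_1$. Hence
\begin{align}\label{2.dsf}
  \kappa\le-\pa_sf_s(u)=\sum_{k=1}^n\frac{(\alpha_k-\alpha_0)u_k}{(\alpha_k-s)^2}\le C
  \quad\mbox{for }u\in S_1,\ s\in[\alpha_0,s_1].
\end{align}
For $u\in S_1$, the equation $f_s(u)=0$ therefore has a unique root $s=\mu(u)\in[\alpha_0,s_1]$, and $\mu$ is smooth on the closed set $S_1$ by the implicit function theorem. Setting $\mu=s_1$ on $S\setminus S_1$, we obtain a Lipschitz function on $S$ such that $\mu(u)=\alpha_0$ if and only if $u_0=0$. The following construction follows \cite{Bot26a,Bot26c}.

\begin{lemma}[Truncated entropies]\label{lem.trunc}
Let $\alpha_0>0$, $k\in(\alpha_0,s_1)$, and $w=(k-\mu)_+$. There exists $\eta\in C^{1,1}(S)$ such that $\eta$ and $\eta'$ vanish on $\{w=0\}$, while on $\{w>0\}$, the function $\eta$ is smooth and satisfies, for $\xi\in Z$,
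\begin{gather*}
  \kappa w^2\le\eta\le Cw^2,\quad |\eta'A\xi|\le Cw\big(|\mu'\xi|+w|\xi|\big), \\
  \eta''(\xi,A\xi)\ge\kappa\big(|\mu'\xi|^2+w^2|\xi|^2\big).
\end{gather*}
The constants do not depend on $k$.
\end{lemma}

\begin{proof}
Set $\omega(u)=-\pa_sf_s(u)|_{s=\mu(u)}$. Differentiating $f_{\mu(u)}(u)=0$ twice gives
\begin{align*}
  \omega\mu'\zeta=f_\mu'\zeta,\quad
  \omega\mu''(\xi,\zeta)=(\pa_sf_s'\zeta)|_{s=\mu}\,\mu'\xi-(\omega'\xi)(\mu'\zeta).
\end{align*}
Together with \eqref{2.f} and \eqref{2.dsf}, this shows that
\begin{align}\label{2.mu}
  \mu'A\xi=\mu\,\mu'\xi,\quad |\mu''(\xi,A\xi)|\le C|\xi||\mu'\xi|\quad\mbox{on }S_1.
\end{align}
With $H$ from Lemma \ref{lem.H} and $\eps\in(0,1]$, we define
\begin{align*}
  \eta=E+\eps w^2H,\quad E(u)=\int_{\alpha_0}^k(-f_s(u))_+ds.
\end{align*}
Then $E=0$ on $\{w=0\}$. On $\{w>0\}$, we have $E=-\int_\mu^kf_s(u)ds$, which is comparable to $w^2$ by \eqref{2.dsf}, and
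\begin{align*}
  E'\zeta=-\int_\mu^kf_s'\zeta\,ds,\quad E''(\xi,\zeta)=\omega(\mu'\xi)(\mu'\zeta).
\end{align*}
Since $|f_s'\zeta|\le C(|\mu'\zeta|+w|\zeta|)$ for $s\in[\mu,k]$, we obtain $|\eta'\zeta|\le Cw(|\mu'\zeta|+w|\zeta|)$. As $\eta''$ is bounded on $\{w>0\}$, it follows that $\eta\in C^{1,1}(S)$. The choice $\zeta=A\xi$ and \eqref{2.mu} yield the bound for $\eta'A\xi$.

Finally, $E''(\xi,A\xi)=\omega\mu|\mu'\xi|^2\ge\kappa|\mu'\xi|^2$, and by \eqref{2.mu} and Young's inequality,
\begin{align*}
  (w^2H)''(\xi,A\xi)&=w^2H''(\xi,A\xi)-2w(\mu'\xi)(H'A\xi+\mu H'\xi) \\
  &\phantom{xx}+2H\big(\mu|\mu'\xi|^2-w\mu''(\xi,A\xi)\big)
  \ge\kappa w^2|\xi|^2-C|\mu'\xi|^2.
\end{align*}
A sufficiently small $\eps$ gives the last assertion.
\end{proof}

We turn to the porous-medium case.

\begin{lemma}[A Riemann invariant that is an entropy]\label{lem.Psi}
Let $m_i=m>1$ for all $i$, and let $K\subset\mathcal O$ be compact. There exist smooth functions $\Psi$ and $\mu>0$ on $\mathcal O$ such that
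\begin{align*}
  \Psi'A\xi=\mu\Psi'\xi,\quad\Psi''(\xi,A\xi)\ge\kappa|\xi|^2
  \quad\mbox{for }u\in K,\ \xi\in Z.
\end{align*}
\end{lemma}

\begin{proof}
For $u\in\mathcal O$, the function $s\mapsto\sum_{k=0}^nu_k/(a_k-s)$ has a positive derivative on $(a_0,\min_{k\ge1}a_k)$ and runs from $-\infty$ to $\infty$. Its zero $\mu(u)>0$ depends smoothly on $u$. The vector $\ell$ with components $\ell_k=1/(a_k-\mu)$ satisfies
\begin{align}\label{2.ell}
  \ell\cdot u=0,\quad
  \ell\cdot A\xi=\sum_{k=0}^n\frac{a_k\xi_k}{a_k-\mu}=\mu\,\ell\cdot\xi\quad\mbox{for }\xi\in Z.
\end{align}
We claim that a positive multiple of $\ell$ is a gradient. Let $\sigma=\mu^{-1/(m-1)}$, so that $a_k(\sigma u_k)=a_k(u_k)/\mu$. Let $\Phi_k$ be a primitive of $y\mapsto1/(a_k(y)-1)$, on the interval $\{y>0:a_0(y)<1\}$ if $k=0$ and on $\{y>0:a_k(y)>1\}$ if $k\ge1$. We define
\begin{align*}
  \rho(u)=\sum_{k=0}^n\Phi_k(\sigma(u)u_k).
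\end{align*}
Because of $\ell\cdot u=0$, the derivative of $\sigma$ drops out:
\begin{align*}
  \rho'\xi=\mu\,\ell\cdot\big(\sigma\xi+(\sigma'\xi)u\big)=\sigma\mu\,\ell\cdot\xi.
\end{align*}
This proves the claim, and $\rho'A\xi=\mu\rho'\xi$.

Next, let $\xi\in Z$ satisfy $\ell\cdot\xi=0$, and let a dot denote the derivative in the direction $\xi$. By \eqref{2.ell}, we have $\ell\cdot A\xi=0$ and $\dot\ell\cdot u=0$. Moreover,
\begin{align*}
  \dot\ell_k=-\ell_k^2(\dot a_k-\dot\mu),\quad u_k\dot a_k=(m-1)a_k\xi_k.
\end{align*}
Using $\dot\ell\cdot u=0$ twice, we compute
\begin{align*}
  \frac{\rho''(\xi,A\xi)}{\sigma\mu}&=\dot\ell\cdot A\xi=\sum_{k=0}^n\dot\ell_ka_k\xi_k
  =\frac{1}{m-1}\sum_{k=0}^n\dot\ell_ku_k(\dot a_k-\dot\mu) \\
  &=-\frac{1}{m-1}\sum_{k=0}^nu_k\ell_k^2(\dot a_k-\dot\mu)^2.
\end{align*}
This expression vanishes only if $(m-1)a_k\xi_k=\dot\mu u_k$ for all $k$. In that case, $\dot\mu=0$: if $\alpha_0=0$, take $k=0$, and otherwise divide by $a_k$ and sum over $k$. Then $\xi_1=\cdots=\xi_n=0$ and so $\xi=0$. We have shown that $\rho''(\xi,A\xi)<0$ whenever $\rho'\xi=0$ and $\xi\neq0$.

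The function $\Psi=e^{-N\rho}$ satisfies $\Psi'A\xi=\mu\Psi'\xi$ and
\begin{align*}
  \Psi''(\xi,A\xi)=Ne^{-N\rho}\big(N\mu|\rho'\xi|^2-\rho''(\xi,A\xi)\big).
\end{align*}
By compactness, the right-hand side is positive on $K\times\{\xi\in Z:|\xi|=1\}$ if $N$ is large.
\end{proof}

\section{Proof of the regularity theorem}\label{sec.reg}

Let $K$ satisfy (E), and set $Q_r=B_r(0)\times(-r^2,0)$. We consider weak solutions $u:Q_r\to K$, with $\na u\in L^2(Q_r)$, to
\begin{align}\label{3.eq}
  \pa_tu=\diver F,\quad F=\mathsf a(x)A(u)\na u+G.
\end{align}
Here $G$ is bounded with values in $Z^d$, and $\mathsf a$ is a measurable symmetric $d\times d$ matrix that acts on the space index and satisfies $|\mathsf a-I|\le1/2$. It will arise from flattening the boundary. For $\eta\in C^{1,1}(K)$, mollification in time yields the chain rule
\begin{align}\label{3.chain}
  \pa_t\eta(u)=\diver(\eta'(u)F)-\na\eta'(u):F
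\end{align}
in the sense of distributions. For $\bar u\in K$, we apply it to $\eta(u)=H(u)-H(\bar u)-H'(\bar u)(u-\bar u)$ and test with the square of a cutoff function. Property (E) and Young's inequality give
\begin{align}\label{3.cacc}
  \int_{Q_{r/2}}|\na u|^2dxdt\le C\int_{Q_r}\big(r^{-2}|u-\bar u|^2+|G|^2\big)dxdt.
\end{align}
The equation then bounds $\pa_tu$ in $L^2(-r^2/4,0;H^{-1}(B_{r/2}))$, and the Aubin--Lions lemma provides compactness in $L^2(Q_{r/2})$.

\subsection{Ancient solutions}

By an \emph{ancient solution}, we mean a weak solution to \eqref{1.anc} with $\na u\in L^2(Q_R)$ for all $R$. Convergence is understood in $L^2(Q_R)$ for all $R$. By \eqref{3.cacc}, the set of ancient solutions with values in $K$ is compact. It is invariant under the scaling $u^R(x,t)=u(Rx,R^2t)$. The \emph{hull} of a function $u$ is the closure of $\{u^R:R>0\}$, and a \emph{blow-down} is a limit of $u^{R_j}$ with $R_j\to\infty$. The hull of $u$ contains the hull of each of its elements. The Liouville property that we need is the following:
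\begin{itemize}
\item[(L)] The hull of every ancient solution with values in $K$ contains a constant.
\end{itemize}

\begin{lemma}[The infimum is attained by blow-downs]\label{lem.dg}
Let $u$ be an ancient solution with values in $K$, and let $Y:K\to\R$ be Lipschitz continuous with $\essinf Y(u)=0$. Assume that there exist $k_0,C>0$ such that, for all $k\in(0,k_0)$ and $\phi\in C_c^\infty(\R^d\times(-\infty,0])$, the function $w=(k-Y(u))_+$ satisfies
\begin{align}\label{3.dg}
  \esssup_{t<0}\int w^2\phi^2dx+\iint|\na w|^2\phi^2dxdt
  \le C\iint w^2\big(|\na\phi|^2+|\phi\pa_t\phi|\big)dxdt.
\end{align}
Then every blow-down $U$ of $u$ satisfies $Y(U)\ge0$ and $|\{Y(U)=0\}\cap Q_r|>0$ for all $r>0$.
\end{lemma}

\begin{proof}
We use De Giorgi's iteration. For $k\in(0,k_0)$ and $R>0$, set
\begin{align*}
  k_j=\frac k2(1+2^{-j}),\quad r_j=\frac R2(1+2^{-j}),\quad
  y_j=\frac{|\{Y(u)<k_j\}\cap Q_{r_j}|}{|Q_R|}.
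\end{align*}
We apply \eqref{3.dg} at the level $k_j$ with a cutoff function between $Q_{r_{j+1}}$ and $Q_{r_j}$. The embedding $L^\infty_tL^2_x\cap L^2_tH^1_{0,x}\hookrightarrow L^{2(d+2)/d}$ and H\"older's inequality yield $y_{j+1}\le C16^jy_j^{1+2/(d+2)}$. Hence there exists $\theta_0>0$, independent of $k$ and $R$, such that $y_0\le\theta_0$ implies $y_j\to0$, i.e.\ $Y(u)\ge k/2$ in $Q_{R/2}$.

Since $\essinf Y(u)=0$, the last inequality fails for all large $R$. Thus $|\{Y(u)<k\}\cap Q_R|>\theta_0|Q_R|$ for these $R$. Rescaling and passing to the limit, we obtain $|\{Y(U)\le k\}\cap Q_r|\ge\theta_0|Q_r|$ for all $r>0$. We conclude by letting $k\to0$.
\end{proof}

The next lemma is a qualitative form of Moser's logarithmic estimate.

\begin{lemma}[Propagation of zeros]\label{lem.log}
Let $U$ be an ancient solution with values in $K$, let $Y$ be smooth on $K$, and let $y=Y(U)\ge0$. Assume that
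\begin{align*}
  Y'(U)A(U)\na U=\mu\na y-yB,\quad Y''(\na U,A\na U)\le0,
\end{align*}
where $\kappa\le\mu(x,t)\le C$ and $B\in L^2(Q_R)$ for all $R$. If $|\{y=0\}\cap Q_r|>0$ for all $r>0$, then $y=0$ a.e.
\end{lemma}

\begin{proof}
Let $z_\delta=\log(1+y/\delta)$ and $B_\delta=yB/(y+\delta)$ for $0<\delta<1/2$. By \eqref{3.chain},
\begin{align*}
  \pa_tz_\delta\ge\diver(\mu\na z_\delta-B_\delta)+\na z_\delta\cdot(\mu\na z_\delta-B_\delta).
\end{align*}
Therefore, for $\phi\in C_c^\infty(\R^d)$ and a.e.\ $t_1<t_2<0$,
\begin{align*}
  \int\phi^2z_\delta dx\Big|_{t_1}^{t_2}\ge\kappa\int_{t_1}^{t_2}\!\!\int\phi^2|\na z_\delta|^2dxdt
  -C\int_{t_1}^{t_2}\!\!\int\big(|\na\phi|^2+\phi^2|B|^2\big)dxdt.
\end{align*}
As $\delta\to0$, the functions $z_\delta/|\log\delta|$ converge boundedly to the indicator function of $\{y>0\}$. The inequality shows that their gradients are of order $|\log\delta|^{-1/2}$ in $L^2_{\rm loc}$. Thus the indicator function depends only on $t$. Dividing the inequality by $|\log\delta|$, we see that it is also nondecreasing in $t$. By assumption, it vanishes for a set of times of positive measure in every interval $(-r^2,0)$. Hence it vanishes a.e.
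\end{proof}

\begin{lemma}[Liouville property on the closed simplex]\label{lem.L}
If \eqref{1.nd} holds, then $K=S$ satisfies {\rm (L)}.
\end{lemma}

\begin{proof}
We prove by induction on $n$, simultaneously for all positive diffusivities, that the hull of the pressure $p(u)$ of an ancient solution $u$ contains a constant. This is trivial for $n=0$. Let $n\ge1$. If two diffusivities coincide, we replace the two phases by their sum. This does not change $p$, and the induction hypothesis applies. Thus, after relabeling, we may assume that $\alpha_0<\cdots<\alpha_n$. Define
\begin{align*}
  s_*=\sup\{s\in[\alpha_0,\alpha_1):f_s(u)\ge0\mbox{ a.e.}\}.
\end{align*}
If $s_*=\alpha_1$, then $(\alpha_1-\alpha_0)u_1\le\alpha_1-s$ for all $s<\alpha_1$. Hence $u_1=0$, and the induction hypothesis applies again. If $s_*<\alpha_1$, then $\essinf f_{s_*}(u)=0$, since $f_s$ is continuous at $s=s_*$ uniformly on $S$. By Lemma \ref{lem.T}, we may replace $u$ by $T_{s_*}u$ and $\alpha_0$ by $s_*$, which changes the pressure only by a constant. It is therefore sufficient to treat the case $\essinf u_0=0$.

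Let $\mu$ be the root defined after \eqref{2.dsf}, and set $Y=\mu-\alpha_0$. Then $\essinf Y(u)=0$. For the functions $\eta$ and $w$ of Lemma \ref{lem.trunc}, the gradients of $\eta'(u)$ and $w$ vanish a.e.\ on $\{w=0\}$. Thus \eqref{3.chain} gives
\begin{align*}
  \pa_t\eta(u)+\kappa\big(|\na w|^2+w^2|\na u|^2\big)\le\diver\mathcal F,
  \quad |\mathcal F|\le Cw\big(|\na w|+w|\na u|\big).
\end{align*}
We test with $\phi^2$, apply Young's inequality, and use $\kappa w^2\le\eta\le Cw^2$ to obtain \eqref{3.dg}. Let $U$ be a blow-down of $u$. By Lemma \ref{lem.dg}, the set $\{U_0=0\}=\{Y(U)=0\}$ has positive measure in every $Q_r$. Lemma \ref{lem.log}, applied to $y=U_0$ with the coefficient $\alpha_0$ and $B=\na p(U)$, shows that $U_0=0$. Hence $(U_1,\ldots,U_n)$ is an ancient solution with one phase less, and the hull of $p(U)$ contains a constant. This hull is contained in that of $p(u)$, which completes the induction.

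By compactness, the hull of any ancient solution now contains an element $V$ with constant pressure. Each component is a bounded ancient solution to $\pa_tV_i=\alpha_i\Delta V_i$ and is therefore constant.
\end{proof}

\subsection{H\"older continuity}

\begin{lemma}\label{lem.hoelder}
Let $K$ satisfy {\rm (E)} and {\rm (L)}. There exist $\delta,C>0$ such that every solution $u:Q_1\to K$ to \eqref{3.eq} with $\|\mathsf a-I\|_{L^\infty}+\|G\|_{L^\infty}\le\delta$ satisfies $\|u\|_{C^{1/2,1/4}(\overline{Q}_{1/2})}\le C$.
\end{lemma}

\begin{proof}
Let $(u)_r\in K$ be the mean value of $u$ over $Q_r$. For $\eps>0$, we set
\begin{align*}
  \mathcal E(u,r)^2=r^{-d-2}\int_{Q_r}|u-(u)_r|^2dxdt,\quad
  M(r)=\mathcal E(u,r)+\eps^{-1}r\|G\|_{L^\infty(Q_r)}.
\end{align*}

\emph{Step 1: A small excess decays.} This step follows the scheme of partial regularity theory \cite{BRZ22,GiSt82}. For $\bar u\in K$, let $v:Q_{1/2}\to Z$ solve $\pa_tv=A(\bar u)\Delta v$ with $\|v\|_{L^2(Q_{1/2})}\le1$. Energy estimates in the scalar product $H''(\bar u)$, applied to $v$ and its derivatives, bound $\na v$ and $\pa_tv$ in $Q_{1/4}$. Hence $\mathcal E(v,\theta)\le C_1\theta$ for $\theta\le1/4$, uniformly in $\bar u$. We fix $\theta\le1/4$ such that $(C_1+1)\theta<\theta^{1/2}$. We claim that there exists $\eps\in(0,1/2)$ such that
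\begin{align}\label{3.decay}
  \|\mathsf a-I\|_{L^\infty}\le\eps,\ M(r)\le\eps\quad\Longrightarrow\quad
  M(\theta r)\le\theta^{1/2}M(r).
\end{align}
By scaling, we may take $r=1$. If the claim is false, there are counterexamples $u_j$ with $\eps_j\to0$ and $0<M_j:=M_j(1)\le\eps_j$. The functions $v_j=(u_j-(u_j)_1)/M_j$ satisfy
\begin{align*}
  \pa_tv_j=\diver\big(\mathsf a_jA(u_j)\na v_j+G_j/M_j\big),\quad
  \|v_j\|_{L^2(Q_1)}\le1,\quad |G_j|/M_j\le\eps_j.
\end{align*}
By \eqref{3.cacc}, up to a subsequence, $v_j\to v$ strongly and $\na v_j\rightharpoonup\na v$ weakly in $L^2(Q_{1/2})$, while $u_j$ converges a.e.\ to a constant $\bar u\in K$. Thus $\pa_tv=A(\bar u)\Delta v$, and
\begin{align*}
  \theta^{1/2}<M_j(\theta)/M_j\le\mathcal E(v_j,\theta)+\theta
  \to\mathcal E(v,\theta)+\theta\le(C_1+1)\theta.
\end{align*}
This contradiction proves \eqref{3.decay}.

\emph{Step 2: The excess is small on some scale.} We claim that there exists $\delta\in(0,\eps^2/2]$ such that every solution as in the lemma satisfies $\mathcal E(u,r_0)\le\eps/2$ for some $r_0\in[\delta,1]$. Otherwise, there are $\delta_j\to0$ and corresponding solutions $u_j$ with $\mathcal E(u_j,r)>\eps/2$ for all $r\in[\delta_j,1]$. By \eqref{3.cacc}, a subsequence of $u_j(\delta_j^{1/2}x,\delta_jt)$ converges to an ancient solution $U$ with values in $K$ such that $\mathcal E(U,r)\ge\eps/2$ for all $r>0$. Every element of the hull of $U$ inherits this lower bound, which contradicts (L).

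\emph{Step 3: Iteration.} Step 2 gives $M(r_0)\le\eps$. Iterating \eqref{3.decay}, we find that $\mathcal E(u,r)\le Cr^{1/2}$ for $r\le1$. The same argument applies to the cylinder of radius $1/2$ with vertex at any point of $Q_{1/2}$. Campanato's characterization of H\"older spaces finishes the proof.
\end{proof}

\subsection{Higher regularity}

By the maximum principle for the linear equations \eqref{1.c}, every weak solution satisfies $0\le c_j\le c^*:=\max\{1,\max_{j,k}b_{jk}/\lambda_j\}$. Given $x_0\in\overline\Omega$ and $t_0>0$, we write $P_\tau=(\Omega\cap B_\tau(x_0))\times(t_0-\tau^2,t_0)$.

\begin{lemma}\label{lem.smooth}
Let $K$ satisfy {\rm (E)} and {\rm (L)}, and let $0<\tau^2\le\min\{t_0,1\}$. Let $q$ be a weak solution to \eqref{1.u}--\eqref{1.bc} such that $u\in K$ a.e.\ in $P_\tau$ and $\na u\in L^2(P_\tau)$. Then $q$ is smooth in $\overline P_{\tau/2}$, and $|\pa_t^\ell\na^kq|\le C\tau^{-2\ell-k}$ there. The constant depends only on $k$, $\ell$, $K$, $\Omega$, and the parameters.
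\end{lemma}

\begin{proof}
We rescale to $\tau=1$. The rescaled boundaries are uniformly smooth, and the reaction terms in \eqref{1.c} are multiplied by $\tau^2\le1$. Local $W^{2,1}_r$ estimates for the Neumann problem \eqref{1.c}, with $r$ large, bound $\na c$ in $C^{1/2,1/4}(\overline P_{7/8})$.

Consider a cylinder of small radius $\varrho$, rescaled to unit size. If it is an interior cylinder, then $u$ solves \eqref{3.eq} with $\mathsf a=I$ and $|G|\le C\varrho$. If it is centered on $\pa\Omega$, we write the boundary as a graph $x_d=\psi(x')$ over its tangent plane, apply the volume-preserving map $(x',x_d)\mapsto(x',x_d-\psi(x'))$, and reflect $u$ evenly. Because of the no-flux condition, the extended function solves \eqref{3.eq} across the boundary, with $|\mathsf a-I|+|G|\le C\varrho$. Lemma \ref{lem.hoelder} and a covering argument bound $u$ in $C^{1/2,1/4}(\overline P_{3/4})$.

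The rest is linear theory. On cylinders of a small fixed radius, $u$ is so close to a constant $\bar u\in K$ that $H''(\bar u)(\xi,A(u)\xi)\ge\kappa|\xi|^2$. In a basis of $Z$ that is orthonormal for $H''(\bar u)$, equation \eqref{1.u} is then a linear strongly parabolic system in divergence form with a conormal boundary condition. Its coefficients $A(u)$ and its data $\Gamma(u)\na c$ lie in $C^{1/2,1/4}$. For such systems, the gradient of a weak solution is locally bounded in $C^{1/2,1/4}$ up to the boundary \cite{DoZh16}. Since $\na c\cdot\nu=0$ and $A(u)$ is invertible, the boundary condition reduces to $\na u\cdot\nu=0$. Now we apply alternately the Schauder estimates of \cite[Chaps.~IV and VII]{LSU68} to \eqref{1.c} and to
\begin{align*}
  \pa_tu-A(u)\Delta u=\sum_{l=1}^d\big(A'(u)\pa_lu\big)\pa_lu+\diver(\Gamma(u)\na c).
\end{align*}
Each round gains one derivative on a slightly smaller cylinder, and the lemma follows.
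\end{proof}

\subsection{End of the proof of Theorem \ref{thm.reg}}\label{sec.end}

Let \eqref{1.nd} hold. By Lemmas \ref{lem.H} and \ref{lem.L}, we can apply Lemma \ref{lem.smooth} with $K=S$ and $\tau^2=\min\{t_0,1\}$ to every weak solution. This proves the smoothness and \eqref{1.est}. For $t>0$, each $u_i$ solves a scalar equation $\pa_tu_i=\alpha_i\Delta u_i+\diver(u_iB_i)$ with smooth $B_i$ and $\na u_i\cdot\nu=0$. Its mass is conserved, so the positivity follows from the strong maximum principle and Hopf's lemma.

For the existence, we write \eqref{1.u}--\eqref{1.c} as $\pa_tq=\diver(\mathcal A(q)\na q)+\mathcal R(q)$, where $\mathcal A$ and $\mathcal R$ are smooth on $S\times[0,c^*]^g$. Let $h(q)=H(u)+\frac N2|c|^2$. For $z=(\xi,\zeta)\in Z\times\R^g$ and sufficiently large $N$,
\begin{align}\label{3.h}
  h''(z,\mathcal Az)=H''(\xi,A\xi+\Gamma\zeta)+N\sum_{j=1}^gD_j\zeta_j^2\ge\kappa|z|^2.
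\end{align}
The test function $h'(q)$ thus gives
\begin{align}\label{3.comp}
  \|\na q\|_{L^2(\Omega_T)}+\|\pa_tq\|_{L^2(0,T;H^1(\Omega)')}\le C(T).
\end{align}
By the Aubin--Lions lemma, any sequence of weak solutions whose data converge in $L^2(\Omega)$ has a subsequence that converges in $L^2(\Omega_T)$ to a weak solution with the limiting data. We approximate $c^0$ by $H^1(\Omega)$ functions with values in $[0,1]^g$ and take the solutions of \cite[Theorem 1]{GJZ26} on intervals $(0,T_j)$ with $T_j\to\infty$. A diagonal subsequence converges to a global weak solution. \qed

\section{Proof of the uniqueness theorem}\label{sec.uni}

We assume \eqref{1.nd}. The relative entropy density $h(q|\bar q)=h(q)-h(\bar q)-h'(\bar q)(q-\bar q)$, with $h$ from Section \ref{sec.end}, is comparable to $|q-\bar q|^2$. First, we improve the constant in the gradient bound for short times.

\begin{lemma}\label{lem.grad}
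For every $\delta>0$, there exists $\eps_0>0$ such that every weak solution with $\osc(q^0)\le\eps_0$ satisfies $\limsup_{t\to0}\sqrt t\,\|\na q(t)\|_{L^\infty(\Omega)}<\delta$.
\end{lemma}

\begin{proof}
Let $x_0\in\Omega$, $r>0$, and $L\ge1$. Let $\bar q$ be the mean value of $q^0$ over $\Omega\cap B_{Lr}(x_0)$, and set $\phi(x)=e^{-|x-x_0|/r}$. We use the test function $(h'(q)-h'(\bar q))\phi$. By \eqref{3.h}, $|\na\phi|\le\phi/r$, and Young's inequality,
\begin{align*}
  \frac{d}{dt}\int_\Omega h(q|\bar q)\phi dx\le\frac{C}{r^2}\int_\Omega h(q|\bar q)\phi dx+Cr^d.
\end{align*}
Gronwall's lemma on $(0,r^2)$ shows that, for small $r$ and uniformly in $x_0$,
\begin{align*}
  I:=\frac{1}{r^d}\int_{\Omega\cap B_r(x_0)}|q(r^2)-\bar q|^2dx
  &\le\frac{C}{r^d}\int_\Omega|q^0-\bar q|^2\phi dx+Cr^2 \\
  &\le C\big(L^d\eps_0+e^{-L/2}+r^2\big).
\end{align*}
We interpolate on an interior cone with vertex $x_0$ and height $r$, and use \eqref{1.est}. For every $\theta>0$,
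\begin{align*}
  r|\na q(x_0,r^2)|\le\theta r^2\|\na^2q(r^2)\|_{L^\infty(\Omega)}+C(\theta)I^{1/2}
  \le C\theta+C(\theta)I^{1/2}.
\end{align*}
The lemma follows by choosing first $\theta$, then $L$, and finally $\eps_0$.
\end{proof}

Let $q$ and $\widehat q$ be weak solutions with the same data, and set $v=q-\widehat q$. Both are smooth for $t>0$ and continuous in $L^2(\Omega)$ at $t=0$. We begin with the usual relative entropy computation; cf.\ \cite{GHJ26}. With $R=h'(q)-h'(\widehat q)-h''(\widehat q)v$, we have
\begin{align*}
  \pa_th(q|\widehat q)=(h'(q)-h'(\widehat q))\pa_tv+R\,\pa_t\widehat q.
\end{align*}
Taylor's formula gives $|R|\le C|v|^2$, $|\na R|\le C(|v||\na v|+|v|^2|\na\widehat q|)$, and
\begin{align*}
  \na(h'(q)-h'(\widehat q))&=h''(q)\na v+O(|v||\na\widehat q|), \\
  \mathcal A(q)\na q-\mathcal A(\widehat q)\na\widehat q&=\mathcal A(q)\na v+O(|v||\na\widehat q|).
\end{align*}
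We insert the equations, integrate by parts, and use \eqref{3.h} and Young's inequality. With $\Lambda(t)=1+\|\na\widehat q(t)\|_{L^\infty(\Omega)}^2$, this leads to
\begin{align}\label{4.rel}
  \frac{d}{dt}\int_\Omega h(q|\widehat q)dx+\kappa\|v\|_{H^1(\Omega)}^2
  \le C\Lambda(t)\|v\|_{L^2(\Omega)}^2.
\end{align}
The equation for $v$ also yields
\begin{align}\label{4.dt}
  \|\pa_tv\|_{H^1(\Omega)'}^2\le C\|v\|_{H^1(\Omega)}^2+C\Lambda(t)\|v\|_{L^2(\Omega)}^2.
\end{align}
The constants depend only on the parameters.

Let $\delta>0$ and $\osc(q^0)\le\eps_0$, with $\eps_0$ from Lemma \ref{lem.grad}. Then $\Lambda(t)\le2\delta^2/t$ on some interval $(0,T_0)$. We combine $\|v\|_{L^2(\Omega)}^2\le\|v\|_{H^1(\Omega)}\|v\|_{H^1(\Omega)'}$ with Hardy's inequality for $v(t)=\int_0^t\pa_tv\,ds$ to find that
\begin{align*}
  X^2:=\int_0^{T_0}\|v\|_{L^2(\Omega)}^2\frac{dt}{t}
  \le2\|v\|_{L^2(0,T_0;H^1(\Omega))}\|\pa_tv\|_{L^2(0,T_0;H^1(\Omega)')}.
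\end{align*}
In particular, $X$ is finite. Integrating \eqref{4.rel} and then \eqref{4.dt} over $(0,T_0)$, we see that each of the two norms on the right-hand side is at most $C\delta X$. Thus $X^2\le C\delta^2X^2$, and a sufficiently small $\delta$ gives $v=0$ on $(0,T_0)$. By \eqref{1.est}, the function $\Lambda$ is bounded for $t\ge T_0$. Hence \eqref{4.rel} and Gronwall's lemma show that $v=0$ for all times.

It remains to prove the generic uniqueness. Let $\mathfrak d(q^0)$ be the $L^2(\Omega_1)$ diameter of the set of weak solutions with data $q^0$. By the preceding Gronwall argument, uniqueness is equivalent to $\mathfrak d(q^0)=0$. The compactness property stated after \eqref{3.comp} shows that $\mathfrak d$ is upper semicontinuous. Therefore, $\{\mathfrak d=0\}=\bigcap_{k\ge1}\{\mathfrak d<1/k\}$ is a $G_\delta$ set. It is dense, since it contains all continuous data. This proves Theorem \ref{thm.uni}. \qed

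\section{Proof of the optimality of the range}\label{sec.opt}

Choose $i$ such that $\alpha_i=0$ or $m_i>1$, and let $j\neq i$. Let $v^0\in C_c^\infty(\Omega)$ satisfy $0\le v^0\le1/4$ and $v^0\not\equiv0$. We set $u_i^0=v^0$ and $u_j^0=1-v^0$, and let all other initial values be zero. For any weak solution, the remaining phases stay zero by conservation of mass. Since $\chi=0$, the function $v=u_i$ solves the Neumann problem for the filtration equation
\begin{align*}
  \pa_tv=\Delta\beta(v),\quad\beta'(v)=(1-v)a_i(v)+va_j(1-v),\quad\beta(0)=0.
\end{align*}
The function $\beta$ is strictly increasing. The comparison principle and the energy inequality for this scalar equation \cite{Vaz07} give $0\le v\le1/4$ and $\na\beta(v)\in L^2(\Omega\times(0,\infty))$. Set $\gamma=1$ if $\alpha_i=0$ and $\gamma=\min\{m_i-1,1\}$ otherwise. Then $\beta'(y)+y|\beta''(y)|\le Cy^\gamma$ for $0<y\le1/2$.

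Let $B_r(x_0)\subset\Omega$ and $t_0\ge0$, and suppose that
\begin{align}\label{5.flat}
  v(x,t_0)\le\tfrac14\big(|x-x_0|/r\big)^{2/\gamma}\quad\mbox{in }B_r(x_0).
\end{align}
Consider $V(x,t)=\frac14e^{N(t-t_0)/r^2}(|x-x_0|/r)^{2/\gamma}$. As long as the exponential factor is at most $2$, we have
\begin{align*}
  \Delta\beta(V)\le CV^{1+\gamma}|x-x_0|^{-2}\le Cr^{-2}V\quad\mbox{in }B_r(x_0).
\end{align*}
Thus $V$ is a supersolution if $N\ge C$, and $V\ge1/4\ge v$ on $\pa B_r(x_0)$. By comparison, \eqref{5.flat} implies that
\begin{align}\label{5.order}
  v(x,t)=O(|x-x_0|^{2/\gamma})\quad\mbox{as }x\to x_0
\end{align}
for $t_0\le t\le t_0+\kappa r^2$, where $\kappa=(\log2)/N$.

Assume now that $v\in C^\infty(\Omega\times(0,\infty))$. Let $B\subset\Omega$ be an open ball on which $v^0$ vanishes, and let $x_0\in B$. Then \eqref{5.flat} holds for $t_0=0$ and some $r$, so \eqref{5.order} holds up to some time $t_1>0$. Fix $T>t_1$. If \eqref{5.order} holds at a time $t_0\in[t_1,T]$, then all spatial derivatives of $v$ of order less than $2/\gamma$ vanish at $(x_0,t_0)$. Taylor's formula then gives \eqref{5.flat} with a radius $r>0$ that does not depend on $t_0\in[t_1,T]$. After finitely many steps, \eqref{5.order} holds up to time $T$. Consequently, $v=0$ in $B\times(0,\infty)$.

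The Poincar\'e inequality now implies that $\beta(v)\in L^2(\Omega\times(0,\infty))$. This is impossible, because $\int_\Omega v(t)dx=\int_\Omega v^0dx>0$ for all $t$. Theorem \ref{thm.opt} is proved. \qed

\section{Proof of the regularity in the porous-medium case}\label{sec.pm}

The set $\mathcal O$ is convex. Indeed, for $m>1$ it is defined in $S^\circ$ by the linear inequalities $\alpha_0^{1/(m-1)}u_0<\alpha_i^{1/(m-1)}u_i$, and for $m=1$ it is empty or equal to $S^\circ$. We may therefore assume that the values of $u$ in $W$ lie in a compact convex set $K\subset\mathcal O$. Since $u_1,\ldots,u_n$ are bounded away from zero in $W$ and $\na u_i^m\in L^2(\Omega_T)$ for $i\ge1$, we have $\na u\in L^2(W)$. Property (E) holds by Lemma \ref{lem.H}. In view of Lemma \ref{lem.smooth}, it is sufficient to verify (L). From now on, let $u$ denote an ancient solution with values in $K$.

If $m=1$, we order $\alpha_1\le\cdots\le\alpha_n$ and choose $s\in(\alpha_0,\alpha_1)$ so close to $\alpha_0$ that $f_s\ge0$ on $K$. By Lemma \ref{lem.T}, $T_su$ is an ancient solution to a system with positive diffusivities, and its hull contains a constant by Lemma \ref{lem.L}. As $T_s$ is affine and injective, the same is true for $u$.

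If $m>1$, we take $\Psi$ and $\mu$ from Lemma \ref{lem.Psi} and set $Y=\esssup\Psi(u)-\Psi$. Then $\essinf Y(u)=0$ and
\begin{align}\label{6.Y}
  Y'A\xi=\mu Y'\xi,\quad Y''(\xi,A\xi)\le-\kappa|\xi|^2\quad\mbox{on }K.
\end{align}
For $w=(k-Y)_+$ and $\eta=w^2/2$, we obtain on $\{w>0\}$
\begin{align*}
  \eta'A\xi=-\mu wY'\xi,\quad
  \eta''(\xi,A\xi)=\mu|Y'\xi|^2-wY''(\xi,A\xi)\ge\mu|Y'\xi|^2.
\end{align*}
Hence \eqref{3.chain} implies \eqref{3.dg}. Let $U$ be a blow-down of $u$. Lemma \ref{lem.dg} and Lemma \ref{lem.log} with $B=0$ show that $Y(U)=0$ a.e. A final application of \eqref{3.chain} and \eqref{6.Y} gives
\begin{align*}
  0=\pa_tY(U)-\diver(\mu(U)\na Y(U))=-Y''(\na U,A\na U)\ge\kappa|\na U|^2.
\end{align*}
Thus $\na U=0$, and $\pa_tU=0$ by \eqref{1.anc}. This verifies (L) and proves Theorem \ref{thm.pm}. \qed

\begin{thebibliography}{99}

\bibitem{Bot26a} D.~Bothe. Global strong solutions for Maxwell--Stefan diffusion with additive friction coefficients. Preprint, 2026. arXiv:2609.06732.

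\bibitem{Bot26b} D.~Bothe. Global strong solutions for the ternary Maxwell--Stefan diffusion system. Preprint, 2026. arXiv:2610.00162.

\bibitem{Bot26c} D.~Bothe. Global strong solutions for the affine Darken class of Maxwell--Stefan diffusion systems. Preprint, 2026. arXiv:2610.00166.

\bibitem{Bot26d} D.~Bothe. Global classical solutions for ternary Darcy--Maxwell--Stefan diffusion on impermeable domains. Preprint, 2026. arXiv:2611.39818.

\bibitem{BRZ22} M.~Braukhoff, C.~Raithel, and N.~Zamponi. Partial H\"older regularity for solutions of a class of cross-diffusion systems with entropy structure. {\em J. Math. Pures Appl.} 166 (2022), 30--69.

\bibitem{DoZh16} H.~Dong and H.~Zhang. Conormal problem of higher-order parabolic systems with time irregular coefficients. {\em Trans. Amer. Math. Soc.} 368 (2016), 7413--7460.

\bibitem{GHJ26} N.~Geltner, M.~Heitzinger, and A.~J\"ungel. Improved weak--strong uniqueness for general cross-diffusion systems. Preprint, 2026. arXiv:2608.11982.

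\bibitem{GJZ26} N.~Geltner, A.~J\"ungel, and M.~Zhang. Analysis of a multispecies cross-diffusion Keller--Segel system with volume filling. Preprint, 2026. arXiv:2607.12897.

\bibitem{GiNe79} M.~Giaquinta and J.~Ne\v{c}as. On the regularity of weak solutions to nonlinear elliptic systems via Liouville's type property. {\em Comment. Math. Univ. Carolin.} 20 (1979), 111--121.

\bibitem{GiSt82} M.~Giaquinta and M.~Struwe. On the partial regularity of weak solutions of nonlinear parabolic systems. {\em Math. Z.} 179 (1982), 437--451.

\bibitem{LSU68} O.~A.~Lady\v{z}enskaja, V.~A.~Solonnikov, and N.~N.~Ural'ceva. {\em Linear and Quasilinear Equations of Parabolic Type}. Amer. Math. Soc., Providence, 1968.

\bibitem{LeNg06} D.~Le and T.~T.~Nguyen. Everywhere regularity of solutions to a class of strongly coupled degenerate parabolic systems. {\em Commun. Partial Differ. Eqs.} 31 (2006), 307--324.

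\bibitem{StJo95} J.~Star\'a and O.~John. Some (new) counterexamples of parabolic systems. {\em Comment. Math. Univ. Carolin.} 36 (1995), 503--510.

\bibitem{Vaz07} J.~L.~V\'azquez. {\em The Porous Medium Equation: Mathematical Theory}. Oxford University Press, Oxford, 2007.

\bibitem{Wie92} M.~Wiegner. Global solutions to a class of strongly coupled parabolic systems. {\em Math. Ann.} 292 (1992), 711--727.

\end{thebibliography}

\end{document}
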